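\documentclass[pra,amsmath,twocolumn]{revtex4-1}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Replica symmetry and the Edwards-Anderson order parameter of the Bose glass:\\ an exact two-copy approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum gas microscopes can now measure the Edwards-Anderson order parameter of the Bose glass. It has remained open whether this order comes with replica symmetry breaking, and the parameter cannot tell the glass from a superfluid. Here we address both problems without approximation, using a loop representation of two copies of the Bose-Hubbard model. We prove that the overlap of two equilibrium snapshots becomes sharply distributed in large systems. This holds for every bounded disorder pattern, in every dimension and in every phase, at zero and finite temperature. Two images therefore determine the Edwards-Anderson parameter of a large sample. We bound their shot noise by showing that parity correlations never exceed the square of the one-body density matrix. Finally, we give an observable, read out by parity imaging after a beam splitter, whose variance survives the thermodynamic limit if and only if there is a condensate.
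\end{abstract}

\maketitle

\section{Introduction}

Site-resolved imaging of ultracold atoms \cite{Bakr,Sherson} gives access to the local structure of disordered quantum matter, including the Bose glass (BG) that separates the Mott insulator from the superfluid (SF) \cite{Fisher}. Following a proposal by Morrison \emph{et al.} based on physical replicas \cite{Morrison}, Thomson \emph{et al.} \cite{Thomson16} used Gutzwiller simulations to show that the Edwards-Anderson parameter $q$ of the BG can be extracted from repeated microscope images. Koehn \emph{et al.} \cite{Koehn} have since measured it. The BG has also been observed in optical quasicrystals \cite{Yu}, most recently with single-site resolution \cite{Ou}.

Two questions raised in Ref.~\cite{Thomson16} remain. The first is whether the images will reveal replica symmetry breaking (RSB), which a renormalization group analysis predicts for the BG \cite{Thomson14}. RSB has been rigorously excluded in classical and transverse-field random-field Ising models, for almost all couplings \cite{Chatterjee,Itoi}. Those proofs rely on the positivity of connected correlations, which fails for repulsive bosons. The second question is how to see the BG-SF transition. A disordered SF also has $q\neq0$, and Ref.~\cite{Koehn} had to supplement $q$ with time-of-flight and Talbot measurements.

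Here we prove that the overlap distribution of every equilibrium sample is trivial throughout the phase diagram. The proof uses no translation invariance and no disorder average, and there are no exceptional couplings. We also obtain a sharp inequality which controls the noise in a measurement of $q$, and a parity observable which detects precisely the presence of a condensate.

Our starting point is Ginibre's duplication of variables \cite{Ginibre}, which Miyao used to prove Griffiths inequalities for the Bose-Hubbard model \cite{Miyao}. We combine the positivity of the doubled model with loops of the kind developed for quantum spin systems \cite{Toth,AN,Ueltschi}. Reversing loops is analogous to cluster swapping \cite{Sheffield}, and the tendency of long loops to lose their orientation appears for a model on the complete graph in Ref.~\cite{BKLM}. The main new step is a proof of this loss of orientation on a lattice with an arbitrary bounded potential.

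\section{Model}

We consider a $d$-dimensional cube $\Lambda$ of $N=L^d$ sites, with open or periodic boundaries, and
\begin{align}
\mathcal H={}&-\sum_{\av{i,j}}J_{ij}\,(b_i^\dagger b_j+b_j^\dagger b_i)\nonumber\\
&+\sum_i\Big[\frac{U_i}{2}n_i(n_i-1)-\mu_i n_i\Big].
\end{align}
Occupations are not truncated. Angled brackets denote the grand canonical state at temperature $T=1/\beta$, with $T=0$ understood as the limit at fixed $L$. We write $\av{A;B}=\av{AB}-\av A\av B$. We assume only that, for some fixed $K$,
\begin{equation}
K^{-1}\le J_{ij},U_i\le K,\qquad |\mu_i|\le K,\qquad T\le K .
\label{eq:K}
\end{equation}
This covers box disorder, quasiperiodic potentials and the accompanying modulation of $J$ and $U$. The letters $C$ and $c$ denote positive constants that depend only on $d$, $K$ and any subscript. They do not depend on $T$, so it suffices to give proofs for $T>0$.

\begin{lemma}\label{lem:mom}
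For every integer $r\geq 1$, $\av{n_i^r}\le C_r$.
\end{lemma}
\begin{proof}
In the energy eigenbasis, $x\ge1-e^{-x}$ gives
\[
\av{A^\dagger[\mathcal H,A]}\ge T\av{A^\dagger A-AA^\dagger}.
\]
Take $A=b_i^r$ and set $x_r=\max_j\av{n_j^r}$, which is finite because $U_i>0$. The right side is at least $-C_r(1+x_r)$. The operator on the left is
\[
r\sum_jJ_{ij}\,b_i^{\dagger r}b_i^{r-1}b_j+r\,b_i^{\dagger r}b_i^r\big[\mu_i-U_i\big(n_i-\tfrac{r+1}2\big)\big].
\]
By the Cauchy-Schwarz and H\"older inequalities, its mean is at most $C_r(1+x_r)-rU_i\av{n_i^{r+1}}$. Hence $x_{r+1}\le C_r(1+x_{r+1}^{r/(r+1)})$, which bounds $x_{r+1}$.
\end{proof}

The one-body density matrix $G_{ij}=\av{b_i^\dagger b_j}$ is real, symmetric and entrywise non-negative. We quantify coherence by
\begin{equation}
\nu=\frac1{N^2}\sum_{i\ne j}G_{ij}^2 .
\end{equation}
Let $f_0N$ be the largest eigenvalue of $G$, so that $f_0$ is the condensate density \cite{PO}. Since $(f_0N)^2\le\Tr G^2\le f_0N\Tr G$, we have
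\begin{equation}
f_0^2-C/N\le\nu\le Cf_0 .
\label{eq:f0}
\end{equation}

\section{Edwards-Anderson Order Parameter}

A fluorescence image records $s_i=n_i\bmod2$. Let $m_i=\av{s_i}$, and let $[\,\cdot\,]$ denote the average over sites. The Edwards-Anderson parameter of a sample is $q_\Lambda=[m^2]-[m]^2$. Its relation to the disorder-averaged $q$ is given in Sec.~\ref{sec:trap}. From two independent images $s$ and $s'$ of the same sample we form
\begin{equation}
\mathcal R=[ss'],\qquad \hat q=[ss']-[s][s'] .
\end{equation}
RSB in the sense of Parisi \cite{Parisi} means that the overlap $\mathcal R$ keeps a distribution of non-zero width as $N\to\infty$. In that case two images would not determine the order parameter, however large the system.

Let $p_i(n)$ and $p_{ij}(n,n')$ be the one- and two-site distributions of the occupations, and put
\[
c_{ij}=\sum_{n,n'}|p_{ij}(n,n')-p_i(n)p_j(n')| .
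\]

\begin{theorem}\label{thm:rs}
There is a sequence $\eta_L\to0$, depending only on $d$ and $K$, such that every system obeying Eq.~(\ref{eq:K}) satisfies
\begin{equation}
\max_i\frac1N\sum_{j\ne i}c_{ij}\le\eta_L .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:G}
Let $F$ and $F'$ be functions of the occupations in disjoint sets $A$ and $A'$, with values in $[0,1]$. Then
\begin{equation}
|\av{F;F'}|\le\sum_{i\in A,\,j\in A'}G_{ij}^2 .
\end{equation}
In particular $|\av{s_i;s_j}|\le G_{ij}^2$ for $i\ne j$. Likewise $|\av{n_i;n_j}|\le G_{ij}^2$.
\end{theorem}

The constant in Theorem~\ref{thm:G} is optimal: one atom in a symmetric double well has $\av{s_1;s_2}=-1/4=-G_{12}^2$. The theorems are proved in the next two sections. Their consequence for the experiment is as follows.

\begin{corollary}
The estimator $\hat q$ has mean $q_\Lambda$. With $\xi=1/(4N)+\min(\nu,\eta_L)$,
\begin{equation}
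\Var\mathcal R\le2\xi,\qquad \Var\hat q\le\tfrac94\,\xi .
\label{eq:var}
\end{equation}
\end{corollary}
\begin{proof}
Put $\Sigma_{ij}=\av{s_i;s_j}$. Then $|\Sigma_{ij}|\le1/4$, and the two theorems give $\sum_{ij}|\Sigma_{ij}|\le N^2\xi$. Independence of the images gives
\[
N^2\Var\mathcal R=\sum_{ij}\Sigma_{ij}(\av{s_is_j}+m_im_j).
\]
If $\Pi$ projects out constant vectors, then $N\hat q=s^T\Pi s'$. This has mean $Nq_\Lambda$ and variance $\Tr(\Pi\Sigma)^2+2m^T\Pi\Sigma\Pi m$. Finally, $\Tr(\Pi\Sigma)^2\le\sum_{ij}\Sigma_{ij}^2$ and $|(\Pi m)_i|\le1$.
\end{proof}

Thus the overlap is sharp in every phase. Where the coherence is short ranged, $\nu=O(1/N)$ and the error of $\hat q$ is $O(N^{-1/2})$. The number-resolved overlap $[nn']$ is also sharp, by Theorem~\ref{thm:rs} and truncation with Lemma~\ref{lem:mom}.

\section{Two-copy loop representation}

We regard two independent copies, labelled $\pm$, as one Bose gas with internal states $|\pm\rangle=(|1\rangle\pm i|2\rangle)/\sqrt2$. We call $1$ and $2$ \emph{colors}, and write Pauli matrices in the color basis. Then $\sigma^y$ reads the copy label and $\sigma^z$ flips it. Summing $1$, $\sigma^y$ and $\sigma^z$ over the atoms on site $i$ gives
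\begin{gather*}
M_i=n_{i+}+n_{i-},\qquad Y_i=n_{i+}-n_{i-},\\
Z_i=b_{i+}^\dagger b_{i-}+b_{i-}^\dagger b_{i+}.
\end{gather*}
We write $M_A=\sum_{i\in A}M_i$, and $\dav{\cdot}$ for the state of the two copies.

Atoms interact only within a copy. For atoms $k,l$ on site $i$ in a symmetric internal state, the interaction is therefore $U_i(1-\frac12|\chi\rangle\langle\chi|_{kl})$, where
\begin{equation}
|\chi\rangle=|{+-}\rangle+|{-+}\rangle=|11\rangle+|22\rangle .
\label{eq:chi}
\end{equation}
We write the trace over $\mathcal N$ bosons as an average over permutations $\pi$ of labelled atoms, and take the Dyson series in the hopping and in the $|\chi\rangle\langle\chi|$ terms.

A configuration $\omega$ consists of $\mathcal N$, $\pi$, paths $x_k(t)$ on $[0,\beta]$ with $x_k(\beta)=x_{\pi(k)}(0)$, and finitely many \emph{links}. A link connects two atoms on the same site at one instant. It joins their two worldline ends below the link to each other, and likewise the two ends above it. The worldlines then form closed loops. By Eq.~(\ref{eq:chi}), color is constant along a loop, so the internal trace gives a factor $2$ per loop. With Lebesgue measure on the times of jumps and links, the weight is
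\begin{equation}
\frac{2^{\#\rm loops}}{\mathcal N!}\prod_{\rm jumps}J_{ij}\prod_{\rm links}\frac{U_i}2\;e^{-\int_0^\beta V\,dt},
\label{eq:weight}
\end{equation}
where $V=\sum_i[\frac12U_iM_i(M_i-1)-\mu_iM_i]$. The weights are positive and sum to the square of the partition function. We write $\Prob$ and $\E$ for the resulting probability and expectation.

Each atom at $t=0$ marks a \emph{passage} of a loop through that time slice. An operator that acts on the internal states at $t=0$ is evaluated by inserting it at the passages. We use three properties.

(i) In the color basis, the loops of a given $\omega$ have independent, uniformly random colors. Inserting $\sigma^x$ changes the color at a passage.

(ii) In the copy basis, Eq.~(\ref{eq:chi}) reverses the label exactly where a loop turns round in time. A labelling is therefore an orientation of each loop, with $+$ meaning upward. Given $\omega$, the orientations are independent and uniformly random.

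(iii) The mean number of jumps or links of a given type in a time interval $\tau$ is $\tau$ times the magnitude of the mean of the corresponding term in the Hamiltonian. This follows by rescaling that term within the interval and differentiating. By Lemma~\ref{lem:mom}, the mean number involving a given site is at most $C\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:G}]
For $i\ne j$, let $I_{ij}$ count the pairs of passages, one at $i$ and one at $j$, that lie on a common loop. By (i) and number conservation in each copy,
\begin{equation}
\E I_{ij}=\dav{Z_iZ_j}=2G_{ij}^2 .
\label{eq:I}
\end{equation}
Now $2\av{F;F'}=\dav{(F_+-F_-)(F'_+-F'_-)}$. Suppose no loop of $\omega$ has passages in both $A$ and $A'$. By (ii) the two factors are then independent, and each has mean zero because it is odd under reversal of all loops. For any other $\omega$ their product has modulus at most one. Hence $2|\av{F;F'}|\le\sum_{i\in A,j\in A'}\E I_{ij}$. Similarly, $2|\av{n_i;n_j}|=|\dav{Y_iY_j}|\le\E I_{ij}$.
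\end{proof}

The last inequality can also be read off from the positivity of the doubled model \cite{Miyao}, although we have not found it stated.

\section{Replica symmetry across the phase diagram}

Theorem~\ref{thm:G} excludes RSB whenever $f_0\to0$. A condensate produces macroscopic loops, and we must show that these carry no net density difference between the copies.

\begin{proposition}
Let $\phi_i$ be real functions of the total occupations $(M_j)_{j\in\Lambda}$, with $|\phi_i|\le1$, and let $Y_\phi=\sum_i\phi_iY_i$. Then $\dav{Y_\phi^2}^{1/2}\le\zeta_LN$, where $\zeta_L\to0$ depends only on $d$ and $K$.
\end{proposition}

The idea is that a bias in direction must vary slowly along a loop. Yet two distant parts of a loop that come close in space can be reconnected in three ways, and only zero bias is compatible with all three.

Fix a cube $Q$, tiled by smaller cubes $B$ of side $R$. From now on we count only passages in $Q$. A loop $\ell$ then has a cyclic list of $|\ell|$ passages, and the \emph{distance} between two of them is the least number of steps along this list. Give passage $k$ the weight $f_k=\phi_{x_k(0)}$. For either orientation of $\ell$, let $\sigma_k=\pm1$ be the direction of travel at $k$, and put $y_\ell=\sum_{k\in\ell}\sigma_kf_k$. By (ii), $Y_Q=\sum_{i\in Q}\phi_iY_i$ obeys
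\begin{equation}
\dav{Y_Q^2}=\E\sum_\ell y_\ell^2 .
\label{eq:YQ}
\end{equation}
Call $\ell$ \emph{long} if $|\ell|\ge\delta|Q|$, where $\delta|Q|\ge200$. If a passage $k$ in $B$ lies on a long loop $\ell$, a \emph{partner} of $k$ is a passage of $\ell$ in the same cube $B$ at distance greater than $|\ell|/8$.

\subsection{Long loops return to small cubes}

Let $\bar Z_A=|A|^{-1}\sum_{i\in A}Z_i$ and $W=\bar Z_B-\bar Z_Q$.

\begin{lemma}\label{lem:partner}
The probability that some passage of a long loop in $B$ has no partner is at most
$C\delta^{-4}\big(\dav{W^2}^{1/2}+|Q|^{-2}\big)$.
\end{lemma}
\begin{proof}
Write $W=\sum_ku_k\sigma_k^z$, where $u_k=|B|^{-1}-|Q|^{-1}$ in $B$ and $u_k=-|Q|^{-1}$ in $Q\setminus B$. Let $X=\sum_k\sigma_k^x$, summed over atoms in $Q$. We bound $\dav{XW^2X}$ in two ways.

At fixed positions, $\|X\|\le M_Q$, $\|W\|\le u$ and $\|[W,X]\|\le2u$, where $u=M_B/|B|+M_Q/|Q|$. Use $WX=XW+[W,X]$, the Cauchy-Schwarz inequality in the thermal state, and Lemma~\ref{lem:mom}. This gives
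\begin{align}
\dav{XW^2X}&\le2\dav{M_Q^2W^2}+8\dav{u^2}\nonumber\\
&\le C|Q|^2\dav{W^2}^{1/2}+C .
\label{eq:upper}
\end{align}

For a lower bound, expand $XW^2X=\sum_{l,l'}\sigma_l^xW^2\sigma_{l'}^x$. Each term has non-negative entries in the color basis, so it contributes non-negatively for every $\omega$. Suppose a passage of a long loop $\ell$ in $B$ has no partner. Then $\ell$ has at least $3|\ell|/4-1$ consecutive passages outside $B$. Put $g=\lfloor|\ell|/4\rfloor$. Keep only the terms in which $l$ is among the first $g$ of these passages and $l'$ is $m+1$ steps later, with $0\le m<g$.

In such a term the color of $\ell$ changes at $l$ and $l'$, and there are again two admissible colorings of $\ell$. Up to sign, $\ell$ contributes to $W$ the amount
\[
\sum_{k\in\ell}u_k+\frac{2(m+e)}{|Q|},\qquad e\in\{0,1,2\},
\]
where $e$ accounts for the two endpoints. Averaging over the colors of the other loops leaves at least the square of this amount. Its modulus is at most $|\ell|/(10|Q|)$ for no more than $|\ell|/10+3\le g/2$ values of $m$. The retained terms therefore sum to at least
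\[
\frac{g^2}2\Big(\frac{|\ell|}{10|Q|}\Big)^2\ge c\,\delta^4|Q|^2 .
\]
Comparison with Eq.~(\ref{eq:upper}) proves the lemma.
\end{proof}

\subsection{The bias varies slowly along a loop}

Leave passage $k$ upward and follow its loop, going round repeatedly if necessary. Let $A_w^\uparrow(k)$ be the average of $\sigma f$ over the next $w$ passages, with $\sigma$ the direction of travel. Define $A_w^\downarrow(k)$ in the same way, leaving downward, and set $D_w(k)=A_w^\uparrow(k)+A_w^\downarrow(k)$. Summing the forward averages along an oriented loop gives $y_\ell$. Hence
\begin{equation}
|y_\ell|\le\sum_{k\in\ell}a_w(k),\qquad a_w=\max(|A_w^\uparrow|,|A_w^\downarrow|).
\label{eq:ya}
\end{equation}

\begin{lemma}\label{lem:smooth}
For every $\omega$, $\sum_{j\ge1}\sum_kD_{2^j}(k)^2\le34M_Q$.
\end{lemma}
\begin{proof}
Number the passages along an oriented loop and put $\psi_k=\sigma_kf_k$. Travelling backward reverses each $\sigma$, so
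\[
D_w(k)=\frac1w\sum_{t=1}^w(\psi_{k+t}-\psi_{k-t}).
\]
At wavenumber $0<|\theta|\le\pi$, the Fourier multiplier $(2i/w)\sum_t\sin\theta t$ has modulus at most $2\min(|\theta|w,\pi/|\theta|w)$. It vanishes at $\theta=0$. Summing its square over $w=2^j$ gives two geometric series, with total at most $32\pi/3<34$. Now use Parseval's identity and $|\psi_k|\le1$.
\end{proof}

\subsection{Reconnection}

Fix $0<\gamma<1$ and put $\tau=\min(\gamma/|B|,1/2K)<\beta$. Call $B$ \emph{calm} if $M_B\le|B|/\gamma$ at $t=0$ and no jump or link involves a site of $B$ during $[0,\tau]$. By Lemma~\ref{lem:mom} and (iii), $B$ fails to be calm with probability at most $C\gamma$. Call $B$ \emph{good} if it is calm and every passage of a long loop in $B$ has a partner.

\begin{lemma}\label{lem:rec}
There is a finite $\kappa=\kappa(R,\gamma,d,K)\geq1$ such that, for $w\le\delta|Q|/8$,
\[
\E\Big[1_{B\,\rm good}{\sum_{k\in B}}'a_w(k)\Big]\le\kappa\,\E\sum_{k\in B}|D_w(k)|+\frac{\E M_B}w ,
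\]
where the prime restricts the sum to long loops.
\end{lemma}
\begin{proof}
Fix a shortest path inside $B$ between each two of its sites. For calm $B$ and atoms $k\ne l$ in $B$, we modify $\omega$ during $(0,\tau)$ in one of two ways.

\emph{Link:} atom $k$ walks to the site of $l$, is linked to $l$, and walks back.

\emph{Exchange:} $k$ walks to the site of $l$, and then $l$ walks to the initial site of $k$. After time $\tau$ each follows the other's old path, with $\pi$ and the later links relabelled accordingly.

Neither operation changes the positions at $t=0$ or the weights $f$. Let $D'(k,l)$ be the value of $D_w(k)$ after the link, and $D''(k,l)$ the value of $D_w(l)$ after the exchange. Neither depends on the times of the inserted events.

Each operation inserts $n\le2dR+1$ events, whose ordered times have total measure $\tau^n/n!$. In Eq.~(\ref{eq:weight}), each new event contributes at least $1/2K$. The number of loops changes by at most one, and $\int V\,dt$ changes by at most $C\tau|B|/\gamma$. The modified configurations thus have total weight at least $\kappa_0^{-1}$ times that of $\omega$, with $\kappa_0$ depending only on $R,\gamma,d,K$.

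Given $k$ and $l$, we recover $\omega$ by erasing all events in $B$ during $(0,\tau)$ and, for an exchange, undoing the relabelling. No configuration is therefore counted twice. Each atom has at most $|B|/\gamma$ companions in $B$, so
\begin{equation}
\E\Big[1_{B\,\rm calm}\sum_{k\ne l\in B}|D'(k,l)|\Big]\le\frac{\kappa_0|B|}\gamma\,\E\sum_{k\in B}|D_w(k)| .
\label{eq:cost}
\end{equation}
The same bound holds for $D''$.

Now let $l$ be a partner of $k$. Their distance exceeds $w$, so each of the four strands leaving $k$ and $l$ makes $w$ passages before it returns to the modified segments. After the link, the strand leaving $k$ upward comes down through $l$ and follows the old downward strand of $l$. After the exchange, the strand leaving $l$ upward follows the old upward strand of $k$. In terms of the original averages,
\begin{align*}
D_w(k)&=A_w^\uparrow(k)+A_w^\downarrow(k),\\
D'(k,l)&=A_w^\downarrow(k)+A_w^\downarrow(l)+\epsilon,\qquad|\epsilon|\le2/w,\\
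D''(k,l)&=A_w^\uparrow(k)+A_w^\downarrow(l).
\end{align*}
Solving for $A_w^\uparrow(k)$ and $A_w^\downarrow(k)$ gives
\[
a_w(k)\le\tfrac12\big(|D_w(k)|+|D'(k,l)|+|D''(k,l)|\big)+1/w .
\]
Sum over $k$, bound each partner term by the sum over all $l\neq k$ in $B$, and apply Eq.~(\ref{eq:cost}).
\end{proof}

\subsection{Choice of scales}

\begin{proof}[Proof of the Proposition]
Fix $0<\varepsilon<1$, and take $\delta=\varepsilon$ and $\gamma=\varepsilon^4$. Define lengths recursively from $R_0=1$. Given $R_t$, choose an integer $h_t$ with $\kappa h_t^{-1/2}\le\varepsilon^2$, where $\kappa$ is evaluated at $R=R_t$. Then choose a multiple $R_{t+1}\ge\varepsilon^{-4}$ of $R_t$ with $\delta R_{t+1}^d\ge\max(200,2^{h_t+3})$. Stop at $t_*=\lceil\varepsilon^{-16}\rceil$. These lengths depend only on $\varepsilon,d,K$.

For $L\geq R_{t_*}$, tile all but at most $dNR_{t_*}/L$ sites by cubes of side $R_{t_*}$, and subdivide them successively. Let $v_t$ be the mean of $\dav{\bar Z_B^2}$ over the cubes of side $R_t$. Since $\bar Z_Q$ is the average of the $\bar Z_B$ inside $Q$, the difference $v_t-v_{t+1}$ is the mean of $\dav{W^2}$ over pairs $B\subset Q$ of sides $R_t$ and $R_{t+1}$. As $0\le v_t\le C$, this mean is at most $C\varepsilon^{16}$ for some $t<t_*$. We work with this $t$ and put $h=h_t$.

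By Lemma~\ref{lem:partner}, the probability that $B$ is not good is at most $C\varepsilon^4$ on average over $B$. Let $S_Q=\sum_{\ell\,\rm long}|y_\ell|$. We use Eq.~(\ref{eq:ya}), bounding $a_w$ by one in cubes that are not good and using Lemma~\ref{lem:rec} in the rest. We then average over $w=2,4,\dots,2^h$. By Lemma~\ref{lem:smooth}, this average of $\sum_k|D_w(k)|$ is at most $M_Q\sqrt{34/h}$. With Lemma~\ref{lem:mom} we obtain
\[
\E S_Q\le C\sum_{B\subset Q}|B|\,\Prob(B\text{ not good})^{1/2}+\frac{C\kappa|Q|}{\sqrt h}.
\]
The mean of $\E S_Q/|Q|$ over $Q$ is thus at most $C\varepsilon^2$. Since $|y_\ell|\le|\ell|$ and $S_Q\le M_Q$, Eq.~(\ref{eq:YQ}) gives
\begin{align*}
\dav{Y_Q^2}&\le\delta|Q|\,\E M_Q+\E[M_QS_Q]\\
&\le C\varepsilon|Q|^2+(\E M_Q^3)^{1/2}(\E S_Q)^{1/2}.
\end{align*}
The mean of this over $Q$ is at most $C\varepsilon|Q|^2$. Adding the cubes and the uncovered sites with the triangle inequality, we find
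\[
\dav{Y_\phi^2}^{1/2}\le CN\big(\varepsilon^{1/2}+R_{t_*}/L\big).
\]
Let $L\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rs}]
For $j\ne i$ and $z,z'\in[\frac12,1]$, let $\Psi_{ij}=\av{z^{n_i}z'^{\,n_j}}$. Jensen's inequality and Lemma~\ref{lem:mom} give $c\le\Psi_{ij}\le1$. Independence of the copies gives
\[
\dav{Y_iz^{M_i}\,Y_jz'^{M_j}}=2zz'\,\Psi_{ij}^2\,\partial_z\partial_{z'}\ln\Psi_{ij}.
\]
Choose $\phi_i=0$ and $\phi_j=\pm z'^{M_j}$, with the sign of this expression. The Proposition and the Cauchy-Schwarz inequality yield
\[
\frac1N\sum_{j\ne i}|\partial_z\partial_{z'}\ln\Psi_{ij}|\le C\zeta_L .
\]
Integrating over $[z,1]\times[z',1]$, and using $|x-y|\le|\ln(x/y)|$ for $x,y\in(0,1]$, we obtain
\[
\frac1N\sum_{j\ne i}|\av{z^{n_i};z'^{\,n_j}}|\le C\zeta_L .
\]
The sequences $n\mapsto z^n$ with $\frac12\le z<1$ span a uniformly dense subspace of the sequences tending to zero. Indeed, a summable sequence orthogonal to all of them has a power series that vanishes on an interval, and so is zero. We may therefore approximate the indicator of any fixed occupation by a finite combination of them, chosen independently of the system. The average over $j$ of each term of $c_{ij}$ then tends to zero uniformly. The terms with $\max(n,n')>g$ total at most $C/g$ by Lemma~\ref{lem:mom}, which completes the proof.
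\end{proof}

\section{Distinguishing the glass from the condensate}

The colors are the two output ports of a balanced beam splitter acting between the copies on every site. The parity $\mathcal S_i$ of port 2 is the product of $\sigma^z$ over the atoms on site $i$, and it swaps the two copies there. This identity underlies measurements of R\'enyi entropies \cite{Alves,Daley,Islam}. We propose to record the shot-to-shot variance of
\begin{equation}
\mathcal Q=\frac1N\sum_i\mathcal S_i ,
\end{equation}
which requires only the apparent filling of one port. Number-resolved interference of independent gases is known to measure $\sum_{ij}G_{ij}^2$ \cite{Polkovnikov}, and broken symmetry is known to produce long-range mutual information \cite{Hamma}. The next theorem shows that the signal survives parity projection and that no other form of order can mimic it.

\begin{theorem}\label{thm:Q}
For every $\varepsilon>0$,
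\begin{equation}
c_\varepsilon\,\nu^{1+\varepsilon}\le\Var\mathcal Q\le6\nu+1/N .
\label{eq:Q}
\end{equation}
By Eq.~(\ref{eq:f0}), $\Var\mathcal Q\to0$ as $N\to\infty$ if and only if $f_0\to0$.
\end{theorem}
\begin{proof}
Let $\rho_i$ and $\rho_{ij}$ be the reduced states of one copy, and put $\Theta_{ij}=\rho_{ij}-\rho_i\otimes\rho_j$. Number conservation makes $\rho_i$ diagonal. Since $\dav{\mathcal S_i}=\Tr\rho_i^2$ and $\dav{\mathcal S_i\mathcal S_j}=\Tr\rho_{ij}^2$ for $i\ne j$,
\begin{equation}
\dav{\mathcal S_i;\mathcal S_j}=\Tr\Theta_{ij}^2+2\av{p_i(n_i);p_j(n_j)} .
\label{eq:SS}
\end{equation}

\emph{Upper bound.} By Theorem~\ref{thm:G}, the last term is at most $2G_{ij}^2$, and each diagonal entry of $\Theta_{ij}$ has modulus at most $G_{ij}^2$. As $c_{ij}\le2$, the diagonal entries contribute at most $2G_{ij}^2$ to $\Tr\Theta_{ij}^2$.

The off-diagonal entries contribute $\dav{1_{Y_i\ne0}\,\mathcal S_i\mathcal S_j}$, which we evaluate in the copy basis. Each passage at $i$ or $j$ now flips the label, and so is a source or a sink of the loop orientation. Just above $t=0$, $Y_i$ is the number of sources at $i$ minus the number of sinks. Sources and sinks alternate along each loop, so $Y_i=0$ unless some loop has passages at both $i$ and $j$. Each loop has at most two admissible labellings, so the conditional value given $\omega$ is at most one. By Eq.~(\ref{eq:I}) this contribution is at most $\Prob(I_{ij}\ge1)\le2G_{ij}^2$. Summing Eq.~(\ref{eq:SS}) and using $\Var\mathcal S_i\le1$ gives the upper bound.

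\emph{Lower bound.} With $t_i=\Tr\rho_i^2$,
\[
\Var\mathcal S_i=1-t_i^2\ge2t_i(1-t_i)\ge2\Var p_i(n_i).
\]
Summing Eq.~(\ref{eq:SS}) therefore gives
\[
N^2\Var\mathcal Q\ge\sum_{i\ne j}\Tr\Theta_{ij}^2+2\Var\sum_ip_i(n_i),
\]
and we drop the last term. Next,
\[
G_{ij}=\sum_{n,n'}\sqrt{(n+1)(n'+1)}\,\langle n,n'+1|\rho_{ij}|n+1,n'\rangle .
\]
The terms with $n,n'<g$ total at most $g^2(\Tr\Theta_{ij}^2)^{1/2}$. By positivity of $\rho_{ij}$ and Lemma~\ref{lem:mom}, the others total at most $C_rg^{-r}$ for any $r$. Optimizing over $g$ gives $\Tr\Theta_{ij}^2\ge c_r(G_{ij}^2)^{1+2/r}$. Take $2/r\le\varepsilon$ and apply Jensen's inequality, noting that $\nu\le C$.
\end{proof}

An insulator with short-ranged coherence thus has $\Var\mathcal Q=O(1/N)$, whereas a condensate has a variance of order one. In a quasi-condensate with $\nu\sim L^{-\alpha}$ and $0<\alpha<d$, Eq.~(\ref{eq:Q}) gives $\Var\mathcal Q=L^{-\alpha+o(1)}$, so the same measurement yields the decay exponent. These statements hold for the continuous chemical potential disorder used in experiments.

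\section{Harmonic confinement and disorder averages}\label{sec:trap}

A trap simply adds to $\mu_i$. Theorem~\ref{thm:G} needs no bound on the potential, while Theorems~\ref{thm:rs} and~\ref{thm:Q} apply when the trap depth across $\Lambda$ stays bounded as $L$ grows. In a trap, $q_\Lambda$ includes the mean density profile. This is removed by taking a third image $s''$ with an independent disorder pattern. The mean of $[s(s'-s'')]$ over shots and disorder is exactly the site average of $q_i=\overline{m_i^2}-\overline{m_i}^{\,2}$, the parity-projected parameter of Refs.~\cite{Thomson16,Koehn}. Here an overline denotes the disorder average.

Now take a periodic lattice with uniform $J$ and $U$, no trap, and independent $\mu_i$ uniform on an interval of width $2\Delta$. Then $q=\overline{q_\Lambda}+\Var_{\rm dis}[m]$. At $T>0$ we can also bound the fluctuations between samples. Let $\Gamma=\max_i\sum_{j\ne i}G_{ij}^2$. By Theorem~\ref{thm:G}, the covariance matrices of $s$ and of $n$ have norm at most $C+\Gamma$. For a unit vector $e$,
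\[
e\cdot\nabla_\mu q_\Lambda=\frac{2\beta}N\Big(\sum_i(m_i-[m])s_i,\ \sum_je_jn_j\Big),
\]
where the bracket is the connected Duhamel product. This product is positive semidefinite and obeys $(A,A)\le\Var A$ for Hermitian $A$ \cite{DLS}. As $q_\Lambda\le1/4$, we find $|\nabla_\mu q_\Lambda|\le\beta(C+\Gamma)/\sqrt N$, and the same bound holds for $[m]$. The Poincar\'e inequality for a product of intervals gives
\begin{equation}
\Var_{\rm dis}q_\Lambda,\ \Var_{\rm dis}[m]\le\Big(\frac{2\beta\Delta}\pi\Big)^2\,\frac{\overline{(C+\Gamma)^2}}N .
\label{eq:dis}
\end{equation}
At fixed $T>0$, two images of a single large sample therefore give the disorder-averaged $q$ itself whenever $\overline{\Gamma^2}=o(N)$.

\section{Outlook and Conclusions}

The search for RSB in microscope images suggested in Ref.~\cite{Thomson16} must give a null result in equilibrium. A broad overlap distribution that persists with system size would instead indicate a failure to equilibrate, or physics outside the model. Our theorems do not constrain slow dynamics of the kind seen in Refs.~\cite{Koehn,Yu,Ou}, or the use of RSB as a device within approximate replica field theories. They require positive hopping, and so are consistent with the glass predicted for hopping of random sign \cite{Piekarska}.

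Several limitations remain. We work in the grand canonical ensemble and assume an ideal beam splitter. The rate $\eta_L$ given by our proof is extremely slow, so the useful finite-size bounds are those in terms of $\nu$. Finally, replica symmetry is proved sample by sample. Unlike Refs.~\cite{Chatterjee,Itoi}, we obtain self-averaging over the disorder only under an extra condition, that of Eq.~(\ref{eq:dis}). Extending it to the condensed phase and to $T=0$ is a natural next step.

In summary, the equilibrium occupations of the disordered Bose-Hubbard model are replica symmetric in every phase. Two parity images determine the Edwards-Anderson parameter of a large sample, and the fluctuations of the same kind of image, taken after a beam splitter, decide whether the sample is condensed.

\end{document}
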